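\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\sH{{\mathfrak H}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\dC{{\mathbb C}}
\def\dR{{\mathbb R}}
\def\RE{{\rm Re\,}}
\def\IM{{\rm Im\,}}
\def\dom{{\rm dom\,}}
\def\ran{{\rm ran\,}}
\def\cran{{\rm \overline{ran}\,}}
\def\sgn{{\rm sgn\,}}
\def\wt{\widetilde}
\def\f{\varphi}
\def\eps{\varepsilon}

\begin{document}

\title[Q-functions and the similarity problem]
{Q-functions and the similarity problem for nonnegative operators with indefinite weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a nonnegative selfadjoint operator in an $L^2$-space with positivity preserving resolvent, and let $J$ be multiplication by a measurable sign. It is proved that $JL$ is similar to a selfadjoint operator if and only if its resolvent has first order growth on the imaginary axis. Nothing is assumed about the measure, the heat kernel, or the set where the sign changes. For couplings of nonnegative operators the criterion is an inequality for their $Q$-functions. For a string with an arbitrary signed mass it is a reverse Poincar\'e inequality for the mass function. This solves the Riesz basis problem for the Dirichlet problem $-f''=\lambda rf$ with an arbitrary real integrable weight. The underlying estimate also gives the one-dimensional square root theorem for arbitrary weights.
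\end{abstract}
\maketitle

\section{Introduction}

{\bf Notations.} Hilbert spaces are complex and separable; measure spaces are $\sigma$-finite and standard Borel. The closed form of a nonnegative selfadjoint operator $L$ is written $L[\cdot,\cdot]$, its domain is $\cD[L]$, and $L[f]=L[f,f]$. A bounded function is identified with the operator of multiplication by it. A \textit{symmetry} is an operator $J=J^*=J^{-1}$. For an interval or a cube $Q$, $|Q|$ is its Lebesgue measure and $kQ$ is its concentric dilate. The value of the constant $C$ may change from line to line.

\vskip 0.3cm
Let $L$ be a nonnegative selfadjoint operator and let $J$ be a symmetry. The operator $A=JL$ is nonnegative in the Kre\u\i n space with the inner product $(J\cdot,\cdot)$. The basic question about $A$ is whether it is similar to a selfadjoint operator. The model case is
\begin{equation}\label{SL}
-f''=\lambda rf,\qquad f(-1)=f(1)=0,
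\end{equation}
with a real weight $r\in L^1(-1,1)$ and $J=\sgn r$. Here similarity means that the eigenfunctions, suitably normalized, form a Riesz basis of $L^2(|r|dx)$. The half-range expansions of transport theory depend on this property.

R.~Beals \cite{Be}, and B.~\'Curgus and H.~Langer \cite{CL}, proved it for weights which behave like powers at finitely many turning points. H.~Volkmer \cite{Vo} showed that it can fail. Further sufficient conditions, also for elliptic operators, are given by S.G.~Pyatkov \cite{Py}. The following criterion is due to A.I.~Parfenov \cite{Pa}. \textit{If $r$ is odd and $xr(x)>0$, then \eqref{SL} has the Riesz basis property if and only if $\int_0^{\eps x}r\le\frac12\int_0^xr$ for some $\eps\in(0,1)$ and all $x\in(0,1)$.}

With one turning point, $A$ is a coupling of two nonnegative symmetric operators and is governed by their $Q$-functions. The resolvent estimate
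\begin{equation}\label{LRG}
\sup_{y\in\dR\setminus\{0\}}|y|\,\|(A-iyI)^{-1}\|<\infty,
\end{equation}
which is understood to include the existence of the resolvent, gives a necessary condition on these functions \cite{KK}. A.~Kostenko \cite{Ko} proved that it is sufficient for Sturm--Liouville operators $L$ with even coefficients. Without symmetry, sufficiency was obtained in \cite{CD,CDT} under additional assumptions on the $Q$-functions. For general operators, first order growth of the resolvent does not imply similarity, even for rank one perturbations \cite{NT}.

The main result of the present paper (Theorem \ref{main}) is the following. \textit{Let $L$ act in $L^2(X,\mu)$ and have a positivity preserving resolvent, and let $J$ be any measurable function with values $\pm1$. Then $JL$ is similar to a selfadjoint operator if and only if \eqref{LRG} holds, and if and only if}
\begin{equation}\label{gap}
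\sup_{a>0}\,a\left\|(L+aI)^{-1}-(JLJ+aI)^{-1}\right\|<1.
\end{equation}
The hypothesis holds for the operator of every symmetric Dirichlet form. Thus it covers strings, second order elliptic operators with arbitrary weights, and Laplacians on graphs. It cannot be omitted (Proposition \ref{example}).

Condition \eqref{gap} compares two nonnegative selfadjoint extensions of $L\cap JLJ$, a symmetric operator which may be nondensely defined and have infinite defect numbers. The $Q$-functions and boundary pairs of Yu.M.~Arlinski\u\i\ and S.~Hassi \cite{AH} are suited to such comparisons. For a coupling they turn \eqref{gap} into an inequality on the negative half-axis. When the defect numbers equal one, positivity is automatic, so that this inequality is a criterion with no further assumption (Theorem \ref{Qth}).

For strings the answer is explicit (Theorem \ref{string}). In the case of \eqref{SL} it reads as follows. \textit{Let $W$ be a primitive of $r$. The Riesz basis property holds if and only if}
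\[
|\Delta|\int_\Delta|W'|\,dx\le C\min_{c\in\dR}\int_{3\Delta}|W-c|\,dx
\]
\textit{for all compact intervals $\Delta$ with $3\Delta\subset(-1,1)$.} The set of turning points is arbitrary. To our knowledge, no criterion for general weights was available even for one turning point. A criterion in several variables is given in Theorem \ref{elliptic}.

All these results rest on one quadratic estimate (Theorem \ref{key}), in which $J$ may be replaced by a complex function $b$. It shows that $b^{-1}L$ has a bounded holomorphic functional calculus whenever it is sectorial or bisectorial. For accretive $b$ this was known for the Laplacian \cite{MN} and under heat kernel bounds \cite{DO}. A result of the same type for first order systems on the line with Lebesgue measure is in \cite{AMN2}. As a further consequence, the square root theorem of \cite{CMM,KM} extends to arbitrary weights (Corollary \ref{kato}); under a Muckenhoupt condition this was done in \cite{BR}.

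The reduction of similarity to a quadratic estimate goes back to K.~Veseli\'c \cite{Ve}; for its relation to interpolation see \cite{AMN1,Py}. Division by an average of $b$ is the device of the $T(b)$ theorem of G.~David, J.-L.~Journ\'e and S.~Semmes \cite{DJS,Se}. That theorem uses cubes and kernel estimates, which are not available here. They are replaced by an energy identity and by an application of \eqref{gap} itself to the part of the space where the average of $b$ is small.

\section{Preliminaries on nonnegative forms and resolvents}

\subsection{Nondegenerate pairs}
Let $L$ be a nonnegative selfadjoint operator in $\sH$. For $t>0$ put
\[
R_t=(I+tL)^{-1},\qquad \|\f\|_t^2=\|\f\|^2+tL[\f].
\]
Then $0\le R_t\le I$ and
\begin{equation}\label{dual}
\|R_t^{1/2}k\|=\sup\left\{|(k,\f)|:\ \f\in\cD[L],\ \|\f\|_t\le1\right\}.
\end{equation}
For a contraction $b$ in $\sH$ define
\[
K_t(f)=\inf_{g\in\sH}\left\{((I-R_t)g,g)+\|R_t^{1/2}(f-bg)\|^2\right\},\quad f\in\sH.
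\]

\begin{definition}
The pair $\{L,b\}$ is called nondegenerate, with constant $\delta\in(0,1]$, if
\begin{equation}\label{H}
\delta\|g\|^2\le((I-R_t)g,g)+\|R_t^{1/2}bg\|^2,\quad g\in\sH,\ t>0.
\end{equation}
\end{definition}

\begin{lemma}\label{smooth}
One has
\begin{equation}\label{K2}
\inf_{g\in\cD[L]}\left\{tL[g]+\|R_t^{1/2}(f-bg)\|^2\right\}\le2K_t(f).
\end{equation}
Moreover, \eqref{H} implies
\begin{equation}\label{H2}
\delta\|g\|^2\le tL[g]+\|R_t^{1/2}bg\|^2,\quad g\in\cD[L],\ t>0,
\end{equation}
and \eqref{H2} implies \eqref{H} with $\delta/6$ in place of $\delta$.
\end{lemma}
\begin{proof}
Since $((I-R_t)g,g)\le tL[g]$, \eqref{H} implies \eqref{H2}. For $g\in\sH$ the vector $g_1=R_tg$ satisfies $tL[g_1]+\|g-g_1\|^2=((I-R_t)g,g)$. Hence
\[
tL[g_1]+\|R_t^{1/2}(f-bg_1)\|^2\le2((I-R_t)g,g)+2\|R_t^{1/2}(f-bg)\|^2,
\]
which gives \eqref{K2}. For the last assertion take $f=0$, apply \eqref{H2} to $g_1$, and use $\|g\|^2\le2\|g-g_1\|^2+2\|g_1\|^2$.
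\end{proof}

\subsection{Resolvent estimates}

\begin{lemma}\label{res}
Let $T$ be selfadjoint, $L=|T|$, $\|b\|\le1$, and $|z|=1$. Assume that $N_t=(b+ztT)^{-1}$ is defined on $\sH$ and $\|N_t\|\le c_0$ for all $t>0$. Then, with $c_1=2c_0+1$,
\begin{equation}\label{Nt}
\|N_tk\|\le c_1\|R_tk\|,\qquad \|g-N_tbg\|\le c_1\|(I-R_t)g\|,\qquad k,g\in\sH,
\end{equation}
and the pair $\{L,b\}$ is nondegenerate.
\end{lemma}
\begin{proof}
The operator $N_t^*=(b^*+\bar ztT)^{-1}$ maps into $\dom L$, and $\|tLN_t^*\|=\|I-b^*N_t^*\|\le1+c_0$. Thus $Y=(I+tL)N_t^*$ has norm at most $c_1$, and $N_t=Y^*R_t$. This is the first inequality. For $g\in\dom T$ one has $g-N_tbg=zN_ttTg$ and $\|R_ttTg\|=\|(I-R_t)g\|$, which gives the second one. Together they yield
\[
\|g\|\le c_1\left(\|(I-R_t)g\|+\|R_tbg\|\right),
\]
and \eqref{H} follows with $\delta=1/(2c_1^2)$.
\end{proof}

\begin{proposition}\label{equiv}
Let $J$ be a symmetry and $A=JL$. Then each of the conditions \eqref{LRG} and \eqref{gap} is equivalent to the nondegeneracy of $\{L,J\}$.
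\end{proposition}
\begin{proof}
For $b=J$, \eqref{H} means that $R_t-JR_tJ\le(1-\delta)I$. Conjugation by $J$ changes the sign of the left side. Hence \eqref{H} is the same as $\|R_t-JR_tJ\|\le1-\delta$, which is \eqref{gap} with $a=1/t$.

Condition \eqref{LRG} says that the operators $J\pm itL$ have uniformly bounded inverses. By Lemma \ref{res} it implies \eqref{H}. Conversely, assume \eqref{H} and let $k=(J\pm itL)u$. Then
\[
tL[u]=|\IM(k,u)|\le\|k\|\|u\|,\qquad \|R_t^{1/2}Ju\|\le\|k\|+(tL[u])^{1/2}.
\]
Now \eqref{H2} gives $\delta\|u\|^2\le3\|k\|\|u\|+2\|k\|^2$, so that $\|u\|\le5\|k\|/\delta$. The closed operators $J\pm itL$ are adjoint to each other and both are bounded below. Therefore they have inverses on $\sH$ of norm at most $5/\delta$.
\end{proof}

\subsection{Positivity preserving resolvents}
Let $\sH=L^2(X,\mu)$. The operator $L$ has a \textit{positivity preserving resolvent} if $R_tf\ge0$ whenever $f\ge0$ and $t>0$. This is equivalent to the same property of $e^{-tL}$. By the first Beurling--Deny criterion it holds if the form is real and, for real $f\in\cD[L]$, one has $|f|\in\cD[L]$ and $L[|f|]\le L[f]$; see \cite[Chapter 2]{Ou}. By subordination the property passes from $L$ to $L^{1/2}$.

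We shall use the maximal theorem of E.M.~Stein \cite[Chapter III]{St}: \textit{if the selfadjoint semigroup $e^{-tL}$ is contractive in every $L^p$, $1\le p\le\infty$, then $f^*=\sup_{t>0}|e^{-tL}f|$ satisfies $\|f^*\|\le C\|f\|$ in $L^2$, with an absolute constant $C$.}

\section{A quadratic estimate for operators with positivity preserving resolvents}

In this section all constants $C$ are absolute.

\begin{theorem}\label{key}
Let $L$ be a nonnegative selfadjoint operator in $L^2(X,\mu)$ with positivity preserving resolvent. Let $b$ be a complex measurable function with $|b|\le1$. If $\{L,b\}$ is nondegenerate with constant $\delta$, then
\[
\int_0^\infty K_t(f)\,\frac{dt}t\le\frac C{\delta^2}\,\|f\|^2,\quad f\in L^2(X,\mu).
\]
\end{theorem}

\subsection{Reduction to bounded forms}

\begin{lemma}\label{red}
It is enough to prove Theorem \ref{key} when $\mu(X)<\infty$, $f$ is bounded, and $L=cI-P$, where $P$ is bounded, selfadjoint and positivity preserving, and $P1\le c$.
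\end{lemma}
\begin{proof}
Put $L_n=n^{-1}I+n(I-R_{1/n})$ and $R_t^{(n)}=(I+tL_n)^{-1}$. Thus $L_n$ is the function $\lambda_n=n^{-1}+\lambda/(1+\lambda/n)$ of $L$. We claim that $\{L_n,b\}$ is nondegenerate with constant $\delta/3$.

For $1/n\le t\le n$ one has $t\lambda/(1+t\lambda)\le t\lambda_n\le1+t\lambda$, whence
\[
R_t^{(n)}\ge\tfrac12R_t,\qquad I-R_t^{(n)}\ge\tfrac12(I-R_t).
\]
For $t>n$ one has $I-R_t^{(n)}\ge\frac12I$. For $t<1/n$ one has $R_t^{(n)}\ge\frac13I$, while $\|bg\|^2\ge\delta\|g\|^2$ follows from \eqref{H} as $t\to0$. This proves the claim.

Minimization of the quadratic expression defining $K_t$ gives
\[
K_t(f)=(R_tf,f)-\left((I-R_t+\bar bR_tb)^{-1}\bar bR_tf,\bar bR_tf\right).
\]
The operators $R_t^{(n)}$ converge strongly to $R_t$, and by the claim the corresponding inverses in this formula are uniformly bounded. Hence the functionals $K_t$ of $L_n$ converge pointwise to that of $L$. They are also continuous in $f$. By Fatou's lemma it suffices to treat $L_n$ and a dense set of vectors $f$.

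Now $L_n=cI-P$ with $c=n+1/n$ and $P=nR_{1/n}$, so that $\|P\|<c$. Take a strictly positive $h_0\in L^2(X,\mu)$. Then
\[
h=L_n^{-1}h_0=\sum_{k\ge0}c^{-k-1}P^kh_0
\]
is strictly positive and $Ph\le ch$. The unitary map $f\mapsto f/h$ onto $L^2(X,h^2\mu)$ preserves positivity, commutes with $b$, and sends $h$ to $1$.
\end{proof}

For the rest of the section $L$ is as in Lemma \ref{red}. Then $L$ is bounded in $L^\infty$, and $e^{-tL}=e^{-ct}e^{tP}$ is positivity preserving and contractive in every $L^p$. We write $u_t=e^{-tL}u$.

Since $X$ is standard, there is a finite symmetric measure $\kappa_0\ge0$ on $X\times X$ with $\kappa_0(E\times F)=(P1_E,1_F)$. Adjoin a point $\partial$ to $X$ and extend all elements of $\sH$ by zero at $\partial$. Let $\kappa$ equal $\frac12\kappa_0$ on $X\times X$ and $(c-P1)\mu$ on $X\times\{\partial\}$. With the notation
\[
\nabla u(x,y)=u(x)-u(y),\qquad \langle u\rangle(x,y)=\Big(\frac{|u(x)|^2+|u(y)|^2}2\Big)^{1/2},
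\]
one has $L[u,v]=\int\nabla u\,\overline{\nabla v}\,d\kappa$. The product rule takes the form
\begin{equation}\label{leib}
\nabla(uv)=\frac{u(x)+u(y)}2\,\nabla v+\frac{v(x)+v(y)}2\,\nabla u .
\end{equation}
In particular, $|\nabla(uv)|\le\langle u\rangle|\nabla v|+\langle v\rangle|\nabla u|$.

\subsection{Energy estimates}
Put $\cI(u,v)=\int|\nabla u|^2\langle v\rangle^2d\kappa$. The next lemma contains analogues of the Caccioppoli inequality and of the Carleson estimate for a bounded function.

\begin{lemma}\label{energy}
Let $u,v\in L^\infty$ and $|u|\le1$. Then
\begin{equation}\label{cacc}
\cI(u,v)\le2\|Lu\|_\infty\|v\|^2+4L[v]
\end{equation}
and
\begin{equation}\label{carl}
\int_0^\infty\cI(u_t,v_t)\,dt\le9\|v\|^2.
\end{equation}
\end{lemma}
\begin{proof}
It follows from \eqref{leib} that
\[
\RE(Lu,u|v|^2)=\cI(u,v)+E,\qquad \RE(Lv,v|u|^2)=\cI(v,u)+E,
\]
where $E=\frac12\int\nabla|u|^2\,\nabla|v|^2\,d\kappa$. Since $|\nabla|u|^2|\le2|\nabla u|$ and $|\nabla|v|^2|\le2\langle v\rangle|\nabla v|$,
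\[
|E|\le2\,\cI(u,v)^{1/2}L[v]^{1/2}.
\]
The first identity and the bound $|E|\le\frac12\cI(u,v)+2L[v]$ give \eqref{cacc}. Applying both identities to $u_t$ and $v_t$ one gets
\begin{align*}
-\frac d{dt}\|u_tv_t\|^2&\ge2\,\cI(u_t,v_t)-8\,\cI(u_t,v_t)^{1/2}L[v_t]^{1/2}\\
&\ge\cI(u_t,v_t)-16L[v_t].
\end{align*}
As $\int_0^\infty L[v_t]\,dt\le\frac12\|v\|^2$, integration gives \eqref{carl}.
\end{proof}

The following lemma allows $b$ to be replaced by its average $b_t$.

\begin{lemma}\label{comm}
Let $\eta:\dC\to\dC$ be bounded by $N$ and Lipschitz with constant $N$. For $f\in L^\infty$ put $g(t)=\eta(b_t)f_t$. Then
\[
\int_0^\infty\left(tL[g(t)]+\|R_t^{1/2}(b-b_t)g(t)\|^2\right)\frac{dt}t\le CN^2\|f\|^2.
\]
\end{lemma}
\begin{proof}
Apply \eqref{leib}, giving $\eta(b_t)$ the value $\eta(0)$ at $\partial$. This yields $|\nabla g(t)|\le N(|\nabla f_t|+|\nabla b_t|\langle f_t\rangle)$, and by \eqref{carl}
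\begin{equation}\label{e1}
\int_0^\infty L[g(t)]\,dt\le19N^2\|f\|^2.
\end{equation}

Put $\sigma(t)=\int_0^1b_{\theta t}\,d\theta$. Then $|\sigma(t)|\le1$ and $tL\sigma(t)=b-b_t$. Hence \eqref{cacc} gives $t\,\cI(\sigma(t),\f)\le4\|\f\|_t^2$ for bounded $\f$. Omitting the argument $t$ of $g$ and $\sigma$, one obtains from \eqref{leib}
\begin{align*}
|((b-b_t)g,\f)|&=t\,|L[\sigma,\bar g\f]|\\
&\le t\,\cI(\sigma,g)^{1/2}L[\f]^{1/2}+t\,\cI(\sigma,\f)^{1/2}L[g]^{1/2}\\
&\le t^{1/2}\left(N\cI(\sigma,f_t)^{1/2}+2L[g]^{1/2}\right)\|\f\|_t .
\end{align*}
In view of \eqref{dual} and \eqref{e1} it remains to bound $\int_0^\infty\cI(\sigma(t),f_t)\,dt$.

For $0<\theta<1$ positivity gives $|f_t|=|e^{-\theta tL}f_{(1-\theta)t}|\le(f^*)_{\theta t}$. Therefore, by \eqref{carl},
\[
\int_0^\infty\cI(b_{\theta t},f_t)\,dt\le\int_0^\infty\cI(b_{\theta t},(f^*)_{\theta t})\,dt\le\frac9\theta\,\|f^*\|^2.
\]
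Minkowski's inequality and the maximal theorem now show that
\[
\Big(\int_0^\infty\cI(\sigma(t),f_t)\,dt\Big)^{1/2}\le\|f^*\|\int_0^1\frac{3\,d\theta}{\sqrt\theta}\le C\|f\|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{key}}
Put $\eps=\sqrt\delta/2$ and
\[
\chi(z)=\max\Big\{1-\frac{|z|^2}{\eps^2},\,0\Big\},\qquad \eta(z)=\frac{\bar z}{\max\{|z|,\eps\}^2}.
\]
Then $\chi(z)+z\eta(z)=1$. Lemma \ref{comm} applies to $e(t)=\chi(b_t)f_t$ with $N=2/\eps$, and to $g(t)=\eta(b_t)f_t$ with $N=1/\eps^2$.

The function $e(t)$ vanishes where $|b_t|\ge\eps$. Hence \eqref{H2} gives
\[
\delta\|e(t)\|^2\le tL[e(t)]+2\|R_t^{1/2}(b-b_t)e(t)\|^2+2\eps^2\|e(t)\|^2.
\]
Since $2\eps^2=\delta/2$, the last term can be absorbed in the left side, and Lemma \ref{comm} yields
\begin{equation}\label{small}
\int_0^\infty\|e(t)\|^2\,\frac{dt}t\le\frac C{\delta^2}\|f\|^2.
\end{equation}
Now use $g(t)$ in the definition of $K_t(f)$. The identity
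\[
f-bg(t)=(f-f_t)+e(t)-(b-b_t)g(t)
\]
shows that $K_t(f)$ does not exceed
\[
tL[g(t)]+3\|R_t^{1/2}(b-b_t)g(t)\|^2+3\|e(t)\|^2+3\|R_t^{1/2}(f-f_t)\|^2.
\]
Integrate with respect to $dt/t$. The first three terms contribute at most $C\delta^{-2}\|f\|^2$, by Lemma \ref{comm} and \eqref{small}. By the spectral theorem the last one contributes at most
\[
3\|f\|^2\int_0^\infty\frac{(1-e^{-s})^2}{1+s}\,\frac{ds}s\le C\|f\|^2.
\]
The theorem is proved. \qed

\section{Similarity to a selfadjoint operator and functional calculus}

\subsection{The similarity criterion}

\begin{theorem}\label{main}
Let $L$ be a nonnegative selfadjoint operator in $\sH=L^2(X,\mu)$ with positivity preserving resolvent. Let $J:X\to\{-1,1\}$ be measurable and let $A=JL$. The following statements are equivalent:
\begin{enumerate}\def\labelenumi{\rm (\roman{enumi})}
\item $A$ is similar to a selfadjoint operator;
\item $A$ satisfies the resolvent estimate \eqref{LRG};
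\item the operators $L$ and $JLJ$ satisfy \eqref{gap};
\item the pair $\{L,J\}$ is nondegenerate.
\end{enumerate}
The norms of the similarity and of its inverse can be bounded in terms of the supremum in \eqref{gap} alone.
\end{theorem}
\begin{proof}
The implication (i) $\Rightarrow$ (ii) is clear, and (ii)--(iv) are equivalent by Proposition \ref{equiv}. Assume that they hold. All constants below depend only on $\delta$. The operators
\[
V_t=(I+itA)^{-1}=(J+itL)^{-1}J,\quad t\in\dR\setminus\{0\},
\]
are uniformly bounded, and $V_t^*J=JV_{-t}$. We first show that
\begin{equation}\label{ves}
\int_0^\infty L[V_{\pm t}h]\,dt\le C\|h\|^2,\quad h\in\sH.
\end{equation}

Let $g\in\cD[L]$ and $u=V_{\pm t}g$. Taking the inner product of $u\pm itJLu=g$ with $Lu$ gives $L[u]=\RE L[g,u]$. Thus $L[V_{\pm t}g]\le L[g]$. Next let $k\in\sH$ and $u=V_{\pm t}k$. By \eqref{Nt} and \eqref{dual},
\[
\|u\|\le C\|R_t^{1/2}Jk\|,\qquad tL[u]=|\IM(Jk,u)|\le\|R_t^{1/2}Jk\|\,\|u\|_t .
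\]
Thus $tL[V_{\pm t}k]\le C\|R_t^{1/2}Jk\|^2$. Write $h=g+k$, add these two estimates, and minimize over $g$. By \eqref{K2} one gets $tL[V_{\pm t}h]\le CK_t(Jh)$, and \eqref{ves} follows from Theorem \ref{key}.

The operators $V_t$ tend strongly to $I$ as $t\to0$. By the ergodic theorem for bounded resolvent families in reflexive spaces \cite[Section VIII.4]{Yo}, they tend strongly as $t\to+\infty$ to the projection $\Pi$ onto $\ker A$ along $\cran A$. Define
\[
(h,k)_A=\int_0^\infty L[V_th,V_tk]\,dt+(\Pi h,\Pi k).
\]
This form is bounded by \eqref{ves}. Since $\frac d{dt}V_t=-iAV_t^2$,
\[
(J(h-\Pi h),k)=i\int_0^\infty L[V_th,V_{-t}k]\,dt.
\]
The Cauchy--Schwarz inequality and \eqref{ves} give $\|h-\Pi h\|^2\le C(h,h)_A$. Hence $(\cdot,\cdot)_A$ is an inner product equivalent to the original one.

For $h,k\in\dom A$ one has $\Pi Ah=\Pi Ak=0$ and
\[
L[V_tAh,V_tk]=(JLV_th,LV_tk)=L[V_th,V_tAk].
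\]
So $A$ is symmetric with respect to $(\cdot,\cdot)_A$. It is selfadjoint, because $\pm i$ belong to its resolvent set. This proves (i) and the last assertion.
\end{proof}

The next example shows the role of positivity. Like the examples of A.~McIntosh and A.~Yagi \cite{MY}, it rests on the unboundedness of harmonic conjugation in $L^\infty$.

\begin{proposition}\label{example}
There exist a nonnegative selfadjoint operator $L$ and a symmetry $J$ which satisfy \eqref{gap}, while $JL$ is not similar to a selfadjoint operator.
\end{proposition}
\begin{proof}
In $L^2(0,2\pi)$ let $L_0e^{ikx}=e^{2k}e^{ikx}$, $k\in\mathbb Z$. A periodic entire function $F$ preserves $\dom L_0$, and $L_0F=F(\cdot-2i)L_0$ there. Put
\[
\theta=\frac18\sum_{k=1}^n\frac{\sin kx}k,\qquad g=\frac18\sum_{k=1}^n\frac{\tanh k\,\cos kx}k.
\]
Then $|\theta|\le1/4$ and $g(x)+g(x-2i)=i\theta(x-2i)-i\theta(x)$. Define
\[
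L=L_0\oplus L_0,\qquad J=\begin{pmatrix}0&e^{-i\theta}\\ e^{i\theta}&0\end{pmatrix},\qquad G=e^g\oplus e^{-g}.
\]
Then $\|R_t-JR_tJ\|\le2\|e^{i\theta}-1\|_\infty\le1/2$, $GLG=JLJ$, and $JGJ=G^{-1}$. Hence $L'=G^{1/2}LG^{1/2}$ commutes with $J$, and $JL=G^{1/2}(JL')G^{-1/2}$. It follows that $\sgn(JL)=GJ$. The norm of this operator is at least $e^{g(0)}$, which tends to infinity with $n$. The orthogonal sum over all $n$ therefore satisfies \eqref{gap} and cannot be similar to a selfadjoint operator.
\end{proof}

\subsection{Complex weights}
A closed densely defined operator $A$ is \textit{sectorial} of angle $\omega<\pi$ if its spectrum lies in the sector $|\arg\lambda|\le\omega$ and $\lambda(A-\lambda I)^{-1}$ is bounded outside each larger sector. It is \textit{bisectorial} of angle $\omega<\pi/2$ if the same holds with the double sector $|\arg(\pm\lambda)|\le\omega$. Put $z=1$ in the first case, $z=i$ in the second, and $\psi(\lambda)=\lambda(1+z\lambda)^{-2}$.

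We use a theorem of A.~McIntosh \cite{Mc}; see also \cite{AMN1}. \textit{If both $\int_0^\infty\|\psi(tA)h\|^2dt/t$ and $\int_0^\infty\|\psi(tA)^*h\|^2dt/t$ are bounded by $C\|h\|^2$, then the part of $A$ in $\cran A$ has a bounded $H^\infty$-calculus of every angle greater than $\omega$.}

\begin{theorem}\label{calc}
Let $T$ be a selfadjoint operator in $L^2(X,\mu)$ such that $|T|$ has a positivity preserving resolvent, and let $b,b^{-1}\in L^\infty$. If $A=b^{-1}T$ is sectorial or bisectorial of angle $\omega$, then its part in $\cran A$ has a bounded $H^\infty$-calculus of every greater angle. In particular, this is so whenever $\RE b\ge c>0$.
\end{theorem}
\begin{proof}
One can assume that $|b|\le1$. Lemma \ref{res} applies with $N_t=(I+ztA)^{-1}b^{-1}$, so $\{|T|,b\}$ is nondegenerate. The operator $z\psi(tA)$ is the product of the commuting, uniformly bounded operators $N_tb$ and $I-N_tb$. Hence \eqref{Nt} gives, for all $h$ and $g$,
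\begin{align*}
\|\psi(tA)h\|&\le C\left(\|g-N_tbg\|+\|N_tb(h-g)\|\right)\\
&\le C\left(\|(I-R_t)g\|+\|R_t(bh-bg)\|\right).
\end{align*}
Thus $\|\psi(tA)h\|^2\le CK_t(bh)$, and Theorem \ref{key} gives the first quadratic estimate. The second follows in the same way with $\bar b$ and $\bar z$, since $A^*$ is similar to $\bar b^{-1}T$.

Let $\RE b\ge c>0$. Outside any double sector of angle greater than $\|\arg b\|_\infty$, the quantity $|\IM((T-\lambda b)u,u)|$ is at least a constant multiple of $|\lambda|\|u\|^2$. The same holds for the adjoint, so $A$ is bisectorial.
\end{proof}

Let $p$ and $r$ be positive functions on an open interval, with $1/p$ and $r$ locally integrable. Let $d$ be the closure of the operator $f\mapsto pf'$ from $L^2(r\,dx)$ to $L^2(dx/p)$, defined on the absolutely continuous compactly supported functions with $\int p|f'|^2<\infty$. Let $a$ and $b$ be bounded complex functions whose real parts have a positive lower bound. The operator $H=bd^*ad$ acts as $Hf=-br^{-1}(apf')'$.

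\begin{corollary}\label{kato}
One has $\dom H^{1/2}=\dom d$, and $\int|H^{1/2}f|^2r\,dx$ is equivalent to $\int|f'|^2p\,dx$ on this domain.
\end{corollary}
\begin{proof}
The adjoint $d^*$ is the maximal operator $g\mapsto-g'/r$. The forms of $d^*d$ and $dd^*$ both satisfy the Beurling--Deny criterion. Hence Theorem \ref{calc} applies to
\[
T=\begin{pmatrix}0&d^*\\ d&0\end{pmatrix},\qquad A=\begin{pmatrix}b&0\\0&a\end{pmatrix}T .
\]
It shows that $\sgn A$ is a bounded involution in $\cran A$. Therefore $(A^2)^{1/2}=(\sgn A)A$ has domain $\dom T$, and $\|(A^2)^{1/2}h\|$ is equivalent to $\|Th\|$. Finally, $A^2=H\oplus adbd^*$.
\end{proof}

\section{$Q$-functions of two nonnegative operators and similarity of their coupling}

We recall the setting of \cite[Section 7]{AH}. Let $S^\pm$ be densely defined nonnegative operators in $\sH_\pm$. Let $\wt S_0^\pm$ and $\wt S_1^\pm$ be disjoint nonnegative selfadjoint extensions of $S^\pm$ whose closed forms satisfy $\wt S_0^\pm[\cdot,\cdot]\subset\wt S_1^\pm[\cdot,\cdot]$. The standard example is given by disjoint Friedrichs and Kre\u\i n extensions. Let $\{\cH,\Gamma_\pm\}$ be boundary pairs with a common space $\cH$. This means that $\Gamma_\pm$ maps $\cD[\wt S_1^\pm]$ continuously onto $\cH$ and has kernel $\cD[\wt S_0^\pm]$.

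The $\gamma$-fields $\gamma_\pm$ and the $Q$-functions (Weyl functions) $M_\pm$ have the following description for $x<0$. The vector $\gamma_\pm(x)e$ minimizes $\wt S_1^\pm[u]-x\|u\|^2$ subject to $\Gamma_\pm u=e$, and the minimum equals $-(M_\pm(x)e,e)$. The operators $-M_\pm(x)$ are bounded and positive definite, and
\begin{equation}\label{gam}
\begin{gathered}
M_\pm'(x)=\gamma_\pm(x)^*\gamma_\pm(x),\\
\gamma_\pm(x)=(\wt S_0^\pm+I)(\wt S_0^\pm-xI)^{-1}\gamma_\pm(-1).
\end{gathered}
\end{equation}

In $\sH=\sH_+\oplus\sH_-$ let $J=I\oplus(-I)$, and let $L$ be the extension of $S^+\oplus S^-$ with the closed form
\[
L[u_+\oplus u_-]=\wt S_1^+[u_+]+\wt S_1^-[u_-],\qquad \Gamma_+u_+=\Gamma_-u_- .
\]

\begin{theorem}\label{Qth}
If $JL$ is similar to a selfadjoint operator, then
\begin{equation}\label{Qcond}
\sup_{x<0}\,2|x|\left\|M_+'(x)^{1/2}\left(M_+(x)+M_-(x)\right)^{-1}M_-'(x)^{1/2}\right\|<1.
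\end{equation}
The converse holds in each of the following cases:
\begin{enumerate}\def\labelenumi{\rm (\alph{enumi})}
\item $\sH_\pm=L^2(X_\pm,\mu_\pm)$ and $L$ has a positivity preserving resolvent, the dimension of $\cH$ being arbitrary;
\item $\dim\cH=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\wt S_0=\wt S_0^+\oplus\wt S_0^-$ and $\gamma(x)e=\gamma_+(x)e\oplus\gamma_-(x)e$. The decomposition $\cD[L]=\cD[\wt S_0]\dotplus\gamma(x)\cH$ is orthogonal for the form $L[\cdot]-x\|\cdot\|^2$. Solving $(L-xI)u=f$ in each summand gives Kre\u\i n's formula
\begin{equation}\label{krein}
(L-xI)^{-1}=(\wt S_0-xI)^{-1}-\gamma(x)\left(M_+(x)+M_-(x)\right)^{-1}\gamma(x)^*.
\end{equation}
The difference of the resolvents of $L$ and $JLJ$ is twice the off-diagonal part of this operator. Its norm is therefore
\[
2\left\|\gamma_+(x)\left(M_+(x)+M_-(x)\right)^{-1}\gamma_-(x)^*\right\|.
\]
By \eqref{gam}, conditions \eqref{Qcond} and \eqref{gap} coincide. Necessity now follows from Proposition \ref{equiv}, and case (a) from Theorem \ref{main}.

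Let $\cH=\dC$. Represent $\wt S_0^\pm$ as multiplications by nonnegative functions in spaces $L^2(X_\pm,\mu_\pm)$. After multiplication by unimodular functions, the vectors $\gamma_\pm(-1)1$ become nonnegative. By \eqref{gam} the same is then true of $\gamma_\pm(x)1$ for all $x<0$. Since $M_+(x)+M_-(x)<0$, formula \eqref{krein} shows that the resolvent of $L$ preserves positivity. Thus (b) reduces to (a).
\end{proof}

\begin{remark}\rm
The theorem leaves open whether \eqref{Qcond} is sufficient when $1<\dim\cH<\infty$ and no positivity is assumed.
\end{remark}

\section{Indefinite strings and elliptic operators}

\subsection{Strings with arbitrary signed mass}
Let $\Omega\subset\dR$ be an open interval, bounded or not. Let $\mu\ne0$ be a locally finite positive measure on $\Omega$, let $J:\Omega\to\{-1,1\}$ be measurable, and put $w=J\mu$. Let $W$ be a distribution function of $w$.

Denote by $\cD$ the completion of the compactly supported functions from $H^1(\Omega)$ in the norm $(\int|F'|^2dx+\int|F|^2d\mu)^{1/2}$. Its elements are continuous functions. The formula
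\[
L[f]=\min\Big\{\int_\Omega|F'|^2dx:\ F\in\cD,\ F=f\ \ \mu\text{-a.e.}\Big\}
\]
defines a closed densely defined form in $L^2(\mu)$ which satisfies the Beurling--Deny criterion. The operator $A=JL$ is the operator of the string $-f''=\lambda fw$.

By density and the definition of the form, in \eqref{dual} and \eqref{H2} one may use compactly supported $H^1$-functions and replace $L[\cdot]$ by the Dirichlet integral. We do so below.

\begin{theorem}\label{string}
The operator $A$ is similar to a selfadjoint operator in $L^2(\mu)$ if and only if there is a constant $C_0$ such that
\begin{equation}\label{RP}
|\Delta|\,\mu(\Delta)\le C_0\min_{c\in\dR}\int_{3\Delta}|W-c|\,dx
\end{equation}
for every compact interval $\Delta$ with $3\Delta\subset\Omega$.
\end{theorem}
\begin{proof}
By Theorem \ref{main} and Lemma \ref{smooth}, one has to show that \eqref{RP} is equivalent to \eqref{H2} with $b=J$ and some $\delta$.

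\textit{Necessity.} Assume \eqref{H2} and let $\mu(\Delta)>0$. Put $\ell=|\Delta|$. Add a constant to $W$ so that the minimum in \eqref{RP} is attained at $c=0$, and denote this minimum by $\ell\omega$. Let $f$ equal $1$ on $\Delta$, vanish outside $3\Delta$, and be linear in between. Put $m=\|f\|^2$, so that $\mu(\Delta)\le m\le\mu(3\Delta)$. We show that $m\le128\,\omega/\delta^2$, and may suppose for this that $\omega\le m$.

The function $f^2W$ has compact support and total variation at most $m+2\omega\le3m$. Hence $\int f^2W^2dx\le3m\ell\omega$. Take $t=\delta\ell m/4$, so that $t\int|f'|^2dx=\delta m/2$. If $\|\f\|_t\le1$, then
\[
\|\f'\|_{L^2}\le\frac2{\sqrt{\delta\ell m}},\qquad
\sup_{3\Delta}|\f|\le\frac1{\sqrt m}+\sqrt{3\ell}\,\|\f'\|_{L^2}\le\frac{1+2\sqrt3}{\sqrt{\delta m}}.
\]
Integration by parts gives
\[
\Big|\int f\bar\f\,dw\Big|\le\|fW\|_{L^2}\|\f'\|_{L^2}+\omega\sup_{3\Delta}|\f|\le8\sqrt{\omega/\delta}.
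\]
By \eqref{dual} and \eqref{H2}, $\delta m/2\le64\,\omega/\delta$, as required.

\textit{Sufficiency.} Assume \eqref{RP} and fix $t>0$. The constants below depend only on $C_0$.

\textit{Step 1: selection of intervals.} Call a half-open dyadic interval $Q$ \textit{heavy} if $\overline{5Q}\subset\Omega$ and $|Q|\mu(Q)\ge t$. Call it \textit{good} if it is heavy and none of the six dyadic intervals $Q'\subset3Q$ of length $|Q|/2$ is heavy. These six intervals satisfy $5Q'\subset5Q$. Hence for good $Q$
\begin{equation}\label{good}
t\le|Q|\mu(Q)\le|Q|\mu(3Q)\le12t.
\end{equation}
If $Q$ is heavy, then $5Q$ contains a good interval. Indeed, the passage from $Q$ to a heavy $Q'$ can be repeated only finitely often, because $\mu(5Q)<\infty$.

Let $Q$ and $Q'$ be good and $|Q'|<|Q|$. Then $Q'$ is disjoint from $3Q$, since otherwise its dyadic ancestor of length $|Q|/2$ would be a heavy interval in $3Q$. Suppose that a point belongs to $3Q$, $3Q'$ and $3Q''$ for good intervals with $|Q|>|Q'|>|Q''|$. Then $Q'$ and $Q''$ adjoin $3Q$ at the same endpoint. So $Q''\subset Q'$, which has just been excluded. Consequently, each point lies in at most six of the intervals $3Q$ with $Q$ good.

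\textit{Step 2: a sampling inequality.} Let $x_Q$ be the center of $Q$. We claim that, for compactly supported $f\in H^1(\Omega)$,
\begin{equation}\label{sample}
\int|f|^2d\mu\le Ct\int|f'|^2dx+C\sum_{Q\ {\rm good}}\mu(Q)|f(x_Q)|^2.
\end{equation}
Let $Z$ consist of the centers of the good intervals and the finite endpoints of $\Omega$. It is nonempty, since heavy intervals exist when $\Omega=\dR$. It is locally finite in $\Omega$, since the good intervals are disjoint and heavy.

Let $\Delta\subset\Omega$ be a compact interval of length at most $s$ whose distance from $Z$ is at least $s$. It meets at most nine dyadic intervals $Q$ of length in $(s/8,s/4]$. For these, $\overline{5Q}$ does not meet $Z$. So $\overline{5Q}\subset\Omega$ and $Q$ is not heavy. Thus $\mu(\Delta)\le72t/s$.

For $z\in Z$ let $\Omega_z$ be the interval of those points of $\Omega$ for which $z$ is a nearest point of $Z$. Summation of the last estimate over the distances $2^ks$ gives
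\[
\mu\{x\in\Omega_z:\ |x-z|\ge s\}\le Ct/s,\quad s>0.
\]
Recall Hardy's inequality \cite{Mu}: if $s\,\nu([s,\infty))\le B$ for all $s>0$, then $\int_0^\infty|F-F(0)|^2d\nu\le4B\int_0^\infty|F'|^2dx$. Applied on both sides of $z$, it yields
\[
\int_{\Omega_z}|f-f(z)|^2d\mu\le Ct\int_{\Omega_z}|f'|^2dx.
\]
If $z$ is an endpoint of $\Omega$, then $f(z)=0$. If $z=x_Q$, then $\mu(\Omega_z)\le\mu(Q)+Ct/|Q|\le C\mu(Q)$. Summation over $z$ proves \eqref{sample}.

\textit{Step 3: estimate of the samples.} Let $Q$ be good. By duality there is a real function $\sigma$ on $3Q$, with $|\sigma|\le1$ and mean zero, such that $\int_{3Q}\sigma W\,dx=\min_c\int_{3Q}|W-c|\,dx$. Let $\f_Q$ be the primitive of $-\sigma/|Q|$ which vanishes outside $3Q$. By \eqref{RP} and \eqref{good},
\[
|\f_Q|\le\tfrac32,\qquad \int\f_Q\,dw\ge\mu(Q)/C_0,\qquad \|\f_Q\|_t^2\le C\mu(Q).
\]
Put $a_Q=\int f\f_Q\,dw$. On $3Q$ one has $|f-f(x_Q)|^2\le3|Q|\int_{3Q}|f'|^2dx$. Together with \eqref{good} this gives
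\begin{equation}\label{local}
\mu(Q)|f(x_Q)|^2\le C\frac{|a_Q|^2}{\mu(Q)}+Ct\int_{3Q}|f'|^2dx.
\end{equation}
For a finite family of good intervals put
\[
\Sigma=\sum\frac{|a_Q|^2}{\mu(Q)},\qquad \f=\sum\frac{a_Q}{\mu(Q)}\,\f_Q.
\]
Then $(Jf,\f)=\Sigma$, and $\|\f\|_t^2\le C\Sigma$ by the bounded overlap. Hence $\Sigma\le C\|R_t^{1/2}Jf\|^2$ by \eqref{dual}. Now sum \eqref{local} over all good $Q$ and use \eqref{sample}. The result is \eqref{H2}.
\end{proof}

If $\Omega$ is bounded and $\mu$ is finite, then $A$ has a compact inverse and real eigenvalues. In this case \eqref{RP} is necessary and sufficient for the existence of a Riesz basis of eigenfunctions. For one turning point it becomes an extension of Parfenov's criterion to weights without symmetry.

\begin{corollary}\label{one}
Let $r\in L^1(-1,1)$ and $xr(x)>0$ a.e. Put $W_\pm(x)=\int_0^x|r(\pm s)|\,ds$. Problem \eqref{SL} has a Riesz basis of eigenfunctions in $L^2(|r|dx)$ if and only if there is $\eps\in(0,1)$ such that
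\begin{equation}\label{minmax}
\min\{W_+(\eps x),W_-(\eps x)\}\le(1-\eps)\max\{W_+(x),W_-(x)\}
\end{equation}
for all $x\in(0,1)$.
\end{corollary}
\begin{proof}
Here $W(\pm x)=W_\pm(x)$. Denote the maximum in \eqref{minmax} by $m(x)$. Suppose that \eqref{minmax} fails for some $\eps\le1/4$ and some $x$. Then $\Delta=[-x/3,x/3]$ satisfies
\[
\mu(\Delta)\ge m(x),\qquad \int_{3\Delta}|W(s)-m(x)|\,ds\le4\eps x\,m(x).
\]
Thus \eqref{RP} forces $6\eps C_0\ge1$. So \eqref{RP} implies \eqref{minmax} for small $\eps$.

Conversely, assume \eqref{minmax}. Divide $\Delta$ into five equal parts and let $\Delta'$ be one of largest mass; then $11\Delta'\subset3\Delta$. If $0\notin3\Delta'$, then $W$ is monotone on $3\Delta'$, and $\int_{3\Delta'}|W-c|\ge|\Delta'|\mu(\Delta')$ for every $c$. Otherwise put $x=2|\Delta'|$. Then $\mu(\Delta')\le2m(x)$ and $[-2x,2x]\subset11\Delta'$. Within $[-2x,2x]$ one has $W\ge m(x)$ on an interval of length $x$, and $W\le(1-\eps)m(x)$ on an interval of length $\eps x$. Hence
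\[
\int_{3\Delta}|W-c|\ge\eps^2x\,m(x)\ge\eps^2|\Delta'|\mu(\Delta').
\]
In both cases \eqref{RP} holds with $C_0=25/\eps^2$.
\end{proof}

\begin{remark}\rm
Consider the Dirichlet problem $-(pf')'+qf=\lambda rf$ on a compact interval, where $p>0$, $r\ne0$ a.e., and $1/p,q,r$ are real and integrable. Suppose that the form $\int(p|f'|^2+q|f|^2)\,dx$ is positive definite. It is then equivalent to $\int p|f'|^2dx$, and it satisfies the Beurling--Deny criterion. By \eqref{dual}, passing to an equivalent form changes only the constant in \eqref{H2}. Hence the Riesz basis property is again characterized by \eqref{RP}, written in the variable $\int dx/p$.
\end{remark}

\subsection{Elliptic operators}
Let $\Omega$ be $\dR^n$ or a bounded Lipschitz domain in $\dR^n$. Let $a$ be a bounded, real symmetric, uniformly positive matrix function, and let $r$ be real with $r,1/r\in L^\infty(\Omega)$. Let $L$ be the operator in $L^2(|r|dx)$ with the form $\int a\nabla f\cdot\nabla\bar f\,dx$ on $H_0^1(\Omega)$, where $\nabla$ is now the usual gradient. With $J=\sgn r$ one has $JL=-r^{-1}{\rm div}\,a\nabla$. The criterion in this case is the para-accretivity condition of \cite{DJS}. Cubes are taken open and parallel to the axes.

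\begin{theorem}\label{elliptic}
The operator $-r^{-1}{\rm div}\,a\nabla$ is similar to a selfadjoint operator if and only if there is $c>0$ such that every cube $Q\subset\Omega$ contains a cube $Q'$ with $|\int_{Q'}r\,dx|\ge c|Q|$.
\end{theorem}
\begin{proof}
The Beurling--Deny criterion holds, so it is again enough to compare the stated condition with \eqref{H2}.

Assume the condition, and divide $\dR^n$ into cubes $Q$ of side $\sqrt t$. For $Q\subset\Omega$ put
\[
\f_Q=\min\left\{1,\ {\rm dist}(\cdot,\dR^n\setminus Q')/(\eps\sqrt t)\right\}.
\]
If $\eps$ is a sufficiently small constant, then $|\int\f_Qr\,dx|\ge c|Q|/2$ and $\|\f_Q\|_t^2\le C|Q|$. By the Poincar\'e inequality, for $f\in H^1_0(\Omega)$,
\[
\int_Q|f|^2dx\le Ct\int_Q|\nabla f|^2dx+\frac C{|Q|}\Big|\int f\f_Qr\,dx\Big|^2.
\]
If $Q\not\subset\Omega$, the extension of $f$ by zero vanishes on a fixed proportion of $3Q$. Hence $\int_Q|f|^2dx\le Ct\int_{3Q}|\nabla f|^2dx$. Summation as in Step 3 above gives \eqref{H2}.

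Conversely, assume \eqref{H2}, and let $Q\subset\Omega$ have side $\ell$. Let $f$ be a fixed nonzero test function of the unit cube, transplanted to $Q$. Take $t=\eps\ell^2$, with a constant $\eps$ so small that $tL[f]\le\delta\|f\|^2/2$. By \eqref{H2} and \eqref{dual} there is $\f$ with $\|\f\|_t\le1$ such that $F=f\bar\f$ satisfies
\[
\Big|\int_QFr\,dx\Big|\ge c_1|Q|^{1/2},\qquad \|F\|_{L^2}+\ell\|\nabla F\|_{L^2}\le C.
\]
Divide $Q$ into $N^n$ equal cubes $Q'$ and replace $F$ by its mean on each of them. By the Poincar\'e inequality the integral changes by at most $C|Q|^{1/2}/N$. For a large constant $N$ one obtains
\[
\tfrac12c_1|Q|^{1/2}\le CN^n|Q|^{-1/2}\max_{Q'}\Big|\int_{Q'}r\,dx\Big|,
\]
which is the required estimate.
\end{proof}

\end{document}
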